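# The torsion theorem for twisted knot modules from one square matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitayama, Morishita, Tange and Terashima proved that the twisted knot module of a universal $\mathrm{SL}_2$-deformation is finitely generated and torsion if two quantities are nonzero at some deformation. We prove this by adding one block row to the Fox matrix. The module embeds in the cokernel of the resulting square matrix, and the determinant of that matrix is the product of the two quantities. A second choice of the added row removes several hypotheses and gives the converse.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $G$. Let $k$ be a perfect field of characteristic not $2$, and let $\mathcal O$ be a complete discrete valuation ring with residue field $k$. Fix an absolutely irreducible representation $\bar\rho:G\to \mathrm{SL}_2(k)$.

A *deformation* of $\bar\rho$ is a lift $\rho:G\to\mathrm{SL}_2(R)$, where $R$ is a complete local $\mathcal O$-algebra with residue field $k$. Let $\boldsymbol\rho:G\to \mathrm{SL}_2(\mathbf R)$ be the universal deformation [MTTU]. By definition, every deformation $\rho$ is conjugate to $\psi\circ\boldsymbol\rho$ for some homomorphism $\psi:\mathbf R\to R$.

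For a representation $\sigma$, write $H_1(\sigma)=H_1(S^3\setminus K;\sigma)$, and let $\Delta_K(\sigma;t)$ be Wada's twisted Alexander invariant. The main theorem of [KMTT], which addresses a question of Mazur, is the following.

**Theorem 1** ([KMTT, Theorem 3.2.4]). *Suppose that $\mathbf R$ is a Noetherian domain. Suppose that there are a deformation $\rho$ over a Noetherian factorial domain $R$ and an element $g\in G$ with*
$$\det(\rho(g)-I)\neq0\qquad\text{and}\qquad \Delta_K(\rho;1)\ne0 .$$
*Then $H_1(\boldsymbol\rho)$ is a finitely generated torsion $\mathbf R$-module.*

### Earlier work

The simplest earlier proof I know is the original one, which takes about a page. It obtains the torsion property in four steps.

1. Change the presentation of $G$ so that $g$ is a generator. This relies on the independence of $\Delta_K$ from the presentation and from the deleted generator [W].
2. Show that $H_0(\boldsymbol\rho)$ vanishes over the fraction field of $\mathbf R$.
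3. Show the same for $H_2(\boldsymbol\rho)$.
4. Use the Euler characteristic to deduce that $H_1(\boldsymbol\rho)$ has rank zero.

A later acyclicity criterion on character varieties [BTTU, §2.4] is also proved by a rank argument. It is observed there, in characteristic zero, that absolute irreducibility supplies a suitable $g$.

The $L$-function $L_K(\boldsymbol\rho)$ is the order of $H_1(\boldsymbol\rho)$, defined when $\mathbf R$ is Noetherian and factorial. It is identified with $\Delta_K(\boldsymbol\rho;1)$ in [KMTT, (3.2.9.1)], assuming that $H_0(\boldsymbol\rho)$ has order $1$. See also [TTU].

### What is new

Section 3 replaces all four steps by two direct consequences of one matrix equation. The proof keeps the given presentation and uses no homology group other than $H_1$. It needs no localization of homology and no rank count, and it produces an explicit annihilator. Beyond the definitions and elementary algebra, its only input is Fox's fundamental formula. No lemma of [KMTT] is used.

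Section 4 is not needed for Theorem 1. It uses the same equation to show that $H_1(\boldsymbol\rho)$ has a square presentation matrix with determinant exactly $\Delta_K(\boldsymbol\rho;1)$. Consequently the Noetherian and factorial hypotheses and the element $g$ can all be dropped, and the criterion becomes necessary and sufficient.

The linear algebra has precedents. Over Laurent polynomial rings, twisted Alexander modules are known to embed in "based" modules with square presentations. See [U, §4.2], which credits Silver–Williams and also cites Kirk–Livingston. A different block row is added to the Fox matrix in [KMTT2, §2] to study adjoint Selmer modules. The matrix in Section 4 is modelled on the classical formula for Reidemeister torsion as the determinant of "boundary plus chain contraction" [T].

## 2. Definitions

Fix a presentation $G=\langle g_1,\dots,g_n\mid r_1,\dots,r_{n-1}\rangle$, for instance a Wirtinger presentation. Let $\alpha:G\to\langle t\rangle$ be the abelianization, and number the generators so that $\alpha(g_n)\ne1$.

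Let $A$ be a domain and $\sigma:G\to\mathrm{GL}_N(A)$ a representation. For a word $w$ in the generators put $\Phi(w)=\alpha(w)\sigma(w)$, and extend $\Phi$ linearly. Using Fox derivatives, define block matrices over $A[t^{\pm1}]$ by
$$
J_w(t)=\Big(\Phi\big(\tfrac{\partial w}{\partial g_1}\big)\ \cdots\ \Phi\big(\tfrac{\partial w}{\partial g_n}\big)\Big),\qquad
P(t)=\begin{pmatrix}J_{r_1}(t)\\ \vdots\\ J_{r_{n-1}}(t)\end{pmatrix},\qquad
Q(t)=\begin{pmatrix}\Phi(g_1)-I\\ \vdots\\ \Phi(g_n)-I\end{pmatrix}.
$$
Fox's fundamental formula [F] is $\sum_j\frac{\partial w}{\partial g_j}(g_j-1)=w-1$. It gives
$$J_w(t)\,Q(t)=\Phi(w)-I,\qquad\text{and in particular}\qquad P(t)\,Q(t)=0. \tag{1}$$

Write $P=P(1)$ and $Q=Q(1)$. Acting on row vectors, these are the twisted boundary maps of the presentation complex. Since $H_1$ with local coefficients depends only on the fundamental group,
$$H_1(\sigma)=\{z\in A^{Nn}: zQ=0\}\,\big/\,\{uP: u\in A^{N(n-1)}\}.$$

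Let $P'(t)$ be $P(t)$ without its last block column. Wada's invariant [W] is the rational function
$$\Delta_K(\sigma;t)=\frac{\det P'(t)}{\det(\Phi(g_n)-I)} .$$
The denominator is nonzero because its constant term is $\pm1$. The customary ambiguity by a unit of $A[t^{\pm1}]$ does not affect nonvanishing at $t=1$.

We use row vectors, following Wada. For $\mathrm{SL}_2$, column vectors give the same homology, because $v\mapsto v^{T}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ turns left multiplication by $\sigma(h)^{-1}$ into right multiplication by $\sigma(h)$.

## 3. The proof

For an $m\times m$ matrix $M$ over $A$, put $\operatorname{coker}M=A^m/A^mM$. This module is killed by $\det M$, since $\operatorname{adj}(M)M=(\det M)I$.

**Lemma.** *Let $S$ be an $N\times Nn$ matrix over $A$ with $\det(SQ)\neq0$, and let $M=\binom{P}{S}$. Then:*

*(a) the natural map $H_1(\sigma)\to\operatorname{coker}M$ is injective;*

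*(b) $\Delta_K(\sigma;t)$ has no pole at $t=1$, and $\det M=\Delta_K(\sigma;1)\det(SQ)$.*

*Proof.* Put $M(t)=\binom{P(t)}{S}$. By (1),
$$M(t)\,Q(t)=\begin{pmatrix}0\\ SQ(t)\end{pmatrix}. \tag{2}$$

(a) Suppose that $z=uP+vS$ is a cycle. Then $0=zQ=v(SQ)$ by (2). So $v=0$, and $z=uP$ is a boundary.

(b) Let $E(t)$ be the identity matrix with its last block column replaced by $Q(t)$. Then $\det E(t)=\det(\Phi(g_n)-I)$, and (2) gives
$$M(t)\,E(t)=\begin{pmatrix}P'(t)&0\\ *&SQ(t)\end{pmatrix}.$$
Taking determinants yields $\Delta_K(\sigma;t)=\det M(t)/\det(SQ(t))$. Now set $t=1$. ∎

**Proof of Theorem 1.** Conjugating $\rho$ changes neither hypothesis, so assume $\rho=\psi\circ\boldsymbol\rho$. Choose a word $w$ representing $g$. For $\sigma\in\{\boldsymbol\rho,\rho\}$, take $S=J_w(1)$ and call the resulting square matrix $M_\sigma$.

By (1), $SQ=\sigma(g)-I$. Its determinant is nonzero for $\rho$, and hence also for $\boldsymbol\rho$, so the Lemma applies to both. By (b),
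$$\psi(\det M_{\boldsymbol\rho})=\det M_\rho=\Delta_K(\rho;1)\,\det(\rho(g)-I)\ne0 .$$
By (a), $H_1(\boldsymbol\rho)$ is a submodule of $\operatorname{coker}M_{\boldsymbol\rho}$. It is therefore killed by the nonzero element $\det M_{\boldsymbol\rho}$, and it is finitely generated because $\mathbf R$ is Noetherian. ∎

## 4. The sharp form

Irreducibility lets us choose $S$ with $SQ=I$.

**Theorem 2.** *Let $A$ be any local domain. Let $\sigma:G\to\mathrm{GL}_N(A)$ be a representation whose reduction $\bar\sigma$ modulo the maximal ideal is irreducible and nontrivial. Then $\Delta_K(\sigma;1)$ is defined and lies in $A$, and*
$$H_1(\sigma)\cong\operatorname{coker}M\quad\text{for a square matrix $M$ over $A$ with}\quad\det M=\Delta_K(\sigma;1).$$
*Moreover, $\psi(\Delta_K(\sigma;1))=\Delta_K(\psi\circ\sigma;1)$ for every homomorphism $\psi$ from $A$ to a domain.*

*Proof.* Let $\kappa$ be the residue field. The row space of the reduction of $Q$ is
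$$U=\sum_j\kappa^N(\bar\sigma(g_j)-I).$$
It is nonzero because $\bar\sigma$ is nontrivial. It is invariant because $u\bar\sigma(g_j)=u+u(\bar\sigma(g_j)-I)$. Hence $U=\kappa^N$. Some $N\times N$ minor of $Q$ is therefore a unit of $A$, so there is a matrix $S$ with $SQ=I$.

Apply the Lemma with this $S$. Part (b) gives $\det M=\Delta_K(\sigma;1)$. The injection in (a) is onto, since every $x\in A^{Nn}$ has the same class in $\operatorname{coker}M$ as the cycle $x-(xQ)S$. For the last assertion, apply (b) to $\psi\circ\sigma$ and $\psi(S)$. ∎

**Corollary.** *In the setting of Section 1, assume only that $\mathbf R$ is a domain.*

1. *The module $H_1(\boldsymbol\rho)$ is finitely presented, and its initial Fitting ideal is generated by $\Delta_K(\boldsymbol\rho;1)$. In particular, $L_K(\boldsymbol\rho)$, whenever it is defined, equals $\Delta_K(\boldsymbol\rho;1)$ up to a unit.*
2. *The module $H_1(\boldsymbol\rho)$ is torsion if and only if $\Delta_K(\rho;1)\neq0$ for some deformation $\rho$ over a domain.*
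3. *The module $H_1(\boldsymbol\rho)$ is zero if and only if $\Delta_K(\bar\rho;1)\ne0$.*

*Proof.* Apply Theorem 2 to $\boldsymbol\rho$. Part 1 is immediate.

For part 2, $\operatorname{coker}M$ is torsion exactly when $\det M\neq0$. If $\det M\ne0$, take $\rho=\boldsymbol\rho$. Conversely, $\Delta_K(\rho;1)=\psi(\det M)\neq0$ forces $\det M\ne0$.

For part 3, $\operatorname{coker}M=0$ exactly when $\det M$ is a unit. This holds exactly when its residue $\Delta_K(\bar\rho;1)$ is nonzero. ∎

Part 3 contains [KMTT, Corollary 3.2.5] and adds a converse.

## References

- **[BTTU]** L. Bénard, R. Tange, A. T. Tran, J. Ueki, *Multiplicity of non-acyclic $\mathrm{SL}_2$-representations and $L$-functions of the odd-twisted Whitehead links*, arXiv:2303.15941.
- **[F]** R. H. Fox, *Free differential calculus. I*, Ann. of Math. 57 (1953), 547–560.
- **[KMTT]** T. Kitayama, M. Morishita, R. Tange, Y. Terashima, *On certain $L$-functions for deformations of knot group representations*, Trans. Amer. Math. Soc. 370 (2018), 3171–3195; arXiv:1506.00351.
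- **[KMTT2]** T. Kitayama, M. Morishita, R. Tange, Y. Terashima, *On adjoint homological Selmer modules for $\mathrm{SL}_2$-representations of knot groups*, arXiv:2205.05401.
- **[MTTU]** M. Morishita, Y. Takakura, Y. Terashima, J. Ueki, *On the universal deformations for $\mathrm{SL}_2$-representations of knot groups*, arXiv:1409.4226.
- **[T]** V. Turaev, *Introduction to Combinatorial Torsions*, Birkhäuser, 2001.
- **[TTU]** R. Tange, A. T. Tran, J. Ueki, *Non-acyclic $\mathrm{SL}_2$-representations of twist knots, $-3$-Dehn surgeries, and $L$-functions*, arXiv:2005.13246.
- **[U]** J. Ueki, *Profinite rigidity for twisted Alexander polynomials*, arXiv:1909.01334.
- **[W]** M. Wada, *Twisted Alexander polynomial for finitely presentable groups*, Topology 33 (1994), 241–256.
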